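\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frt}{\mathfrak{t}}

\begin{document}

\title[Compact homogeneous affine and projective manifolds]{Classification of compact homogeneous affine and projective manifolds}
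\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact manifold with a flat affine or projective structure, real or complex, whose automorphisms act transitively. We classify such manifolds in all dimensions in terms of associative algebras and uniform lattices in their unit groups. No assumption is made on the isotropy, the holonomy or the volume. Besides unit groups and Stiefel varieties there is a further type of model, and we determine exactly which Grassmannians it can involve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Little is known about general compact manifolds with a flat affine or projective structure. The first case to understand is that of the \emph{homogeneous} ones, on which a connected Lie group of automorphisms acts transitively. Flat tori, spheres, Hopf manifolds and compact quotients of $\SL_k(\RR)$ are examples.

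Yagi \cite{yagi} studied compact homogeneous affine manifolds through the associative algebra formed by their affine vector fields. Nagano and Yagi \cite{NY} classified the affine two-tori. Goldman and Hirsch \cite{GH} proved that a compact homogeneous affine manifold with parallel volume is complete; see also Baues \cite{baues}. Benoist \cite{benoist} described projective structures on nilmanifolds, and Leitner and Riestenberg \cite{LR} recently studied them on the four-torus. As far as we know, the homogeneous manifolds have not been classified without further hypotheses. This article gives such a classification.

\subsection{The main results}

Let $\KK=\RR$ or $\CC$, and put $\KK_+=\RR_{>0}$ or $\CC^\times$, respectively. A \emph{projective manifold} is locally modeled on $(E\setminus 0)/\KK_+$ with the group $\GL(E)/\KK_+$, where $E$ is a $\KK$-vector space of dimension at least two. For $\KK=\RR$ this is equivalent to an $\RR P^n$-structure.

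Let $D$ be a division algebra over $\KK$, so that $D=\RR$, $\CC$ or $\HH$. A \emph{block algebra} of \emph{shape} $(k_1,\dots,k_s)$ in $\Mat_m(D)$ consists of all block upper triangular matrices with diagonal blocks of these sizes, except that the entry in a diagonal block of size one may be restricted to a division $\KK$-subalgebra of $D$.

A \emph{model} consists of the following data.
\begin{enumerate}
\item A \emph{core} $(A_0,P,I)$. Here $A_0$ is a $\KK$-algebra, possibly zero, with radical $J_0$ and $A_0/J_0=\prod_i\Mat_{m_i}(D_i)$. The subalgebra $P$ contains $J_0$, and $P/J_0$ is a product of block algebras $P_i\subset\Mat_{m_i}(D_i)$, each with \emph{at most two} diagonal blocks. The subspace $I\subset J_0$ satisfies $A_0IP\subset I$.
\item A finite, possibly empty, list of \emph{Stiefel factors} $\Mat_{m_j\times k_j}(D_j)$ with $1\le k_j<m_j$.
\end{enumerate}
We put
\[
E=A_0/I\oplus\bigoplus_j\Mat_{m_j\times k_j}(D_j)
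\]
and require $\dim E\ge2$. The algebras
\[
A=A_0\times\prod_j\Mat_{m_j}(D_j),\qquad B=P/I\times\prod_j\Mat_{k_j}(D_j)
\]
act on $E$ from the left and from the right. Let $\Omega\subset E$ be the set of elements whose first component is represented by a unit of $A_0$ and whose other components have full rank. Let $X$ be a component of $\Omega/\KK_+$ and $\tilde X$ its universal cover. Let $L$ be the group of all lifts to $\tilde X$ of the elements of $B^\times/\KK_+$ that preserve $X$. It is a Lie group locally isomorphic to $B^\times/\KK_+$.

\begin{mthm}\label{A}
For every model and every uniform lattice $\Gamma$ in $L$, the quotient $\tilde X/\Gamma$ is a compact homogeneous projective manifold. Conversely, every compact homogeneous projective manifold $M$ is of this form. The model can be chosen so that $A/\KK$ is the Lie algebra of the automorphism group of $M$.
\end{mthm}

By the uniqueness of developing maps, two such manifolds are isomorphic if and only if a linear isomorphism maps $X_1$ onto $X_2$ and has a lift that conjugates $\Gamma_1$ to $\Gamma_2$.

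An algebra homomorphism $\chi\colon A_0\to\KK$ defines a linear form on $E$ without zeros on $\Omega$. It identifies $X$ with an open subset of an affine hyperplane.

\begin{mthm}\label{B}
The compact homogeneous affine manifolds are precisely the manifolds $\tilde X/\Gamma$ of Theorem \ref{A} with the affine structure given by an algebra homomorphism $\chi\colon A_0\to\KK$.
\end{mthm}

The Stiefel factors can have any size. The factors of the core with two blocks cannot.

\begin{mthm}\label{C}
Let $D$ be a division algebra over $\KK$. There is a model in which some $P_i\subset\Mat_{k_1+k_2}(D)$ has shape $(k_1,k_2)$ and $L$ has a uniform lattice if and only if
\[
k_1/k_2\in\{1/2,\ 1,\ 2\}.
\]
\end{mthm}

We write $\U(k,D)$ for the compact group $\mathrm O(k)$, $\U(k)$ or $\mathrm{Sp}(k)$.

\begin{mcor}\label{D}
A compact homogeneous affine or projective manifold is a fiber bundle with fiber $L/\Gamma$ over a product of spaces
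\[
\U(k_1+k_2,D)\big/\bigl(\U(k_1,D_1)\times\U(k_2,D_2)\bigr),
\]
where $D_a\subset D$, with equality unless $k_a=1$. For $\KK=\CC$ the base is a product of complex Grassmannians.
\end{mcor}

For comparison, the base of Tits' fibration \cite{tits1} of a general compact homogeneous complex manifold can be any flag manifold.

\begin{mcor}\label{E}
Let $M$ be a compact homogeneous projective manifold. If its Euler characteristic is non-zero, then $M$ is $S^n$, $\RR P^n$ or $\CC P^n$. If $\KK=\RR$, then the universal cover of $M$ is diffeomorphic to a product of a Euclidean space and universal covers of components of compact real, complex or quaternionic Stiefel manifolds.
\end{mcor}

The algebra and the lattice remain as parameters in this classification, and we do not enumerate them. Already every commutative algebra $A_0=P$ of dimension at least two occurs, with $I=0$.

\subsection{Further results and applications}

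Theorems \ref{A} and \ref{B} rest on the following statement about modules, which is proved in Sections \ref{sec_ideal} and \ref{sec_two}.

\begin{thm}\label{thm_module}
Let $A$ be a $\KK$-algebra, $E$ a faithful cyclic $A$-module of dimension at least two, $\Omega$ its set of generators, and $B=\End_A(E)$. Assume that $\Omega/B^\times$ is compact and that some Lie group with Lie algebra $B/\KK$ has a uniform lattice. Then $A$, $B$, $E$ and $\Omega$ are those of a model.
\end{thm}

Compactness gives a block triangular form with arbitrarily many blocks. Over algebraically closed fields this step corresponds to the description of modules without proper top-stable degenerations by Derksen, Huisgen-Zimmermann and Weyman \cite{DHW}. The main new step is the exclusion of three blocks, which uses the upper central series of the radical of $B$. Theorem \ref{C} uses in addition the density theorem and the Hasse principle. Arithmetic lattices in groups with non-trivial nilradical were used in a similar way by Snow and Winkelmann \cite{SW} to construct compact homogeneous complex manifolds.

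Models with two blocks are really needed.

\begin{example}
Let $X$ be the set of real $2\times3$ matrices whose first $2\times2$ minor is positive, modulo $\RR_{>0}$. The matrices
\[
\begin{pmatrix}1&x&z\\0&b&y\\0&0&1\end{pmatrix},\qquad b>0,
\]
act on $X$ from the right. By Section \ref{sec_exist}, this is a model of shape $(1,1)$ with a uniform lattice. It gives a compact homogeneous projective five-manifold with solvable holonomy.

Suppose this manifold had a model in which every $P_i$ has one block. By Theorem \ref{thm_density} below, solvability of the holonomy forces all $m_i$ and $k_j$ to be $1$. Then $E\setminus\Omega$ is a finite union of linear subspaces. This is impossible, since the boundary of $X$ is an irreducible quadric.
\end{example}

\subsection*{Notations and conventions}
Affine and projective manifolds are connected and have no boundary. Algebras are finite-dimensional, associative and unital, and we also regard them as Lie algebras. The unit group of $A$ is $A^\times$. Endomorphisms of left modules act from the right.

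\section{Review of cyclic modules and lattices}\label{sec_review}

\subsection{Cyclic modules}
Let $A$ be an algebra with radical $J$, and let $E$ be a cyclic $A$-module. Put $B=\End_A(E)$ and $\Omega=\{v\in E\mid Av=E\}$. Let $I_v\subset A$ be the annihilator of $v$.

\begin{lem}\label{lem_cyclic}
\leavevmode
\begin{enumerate}
\item $\Omega$ is open and is a single $A^\times$-orbit. It is diffeomorphic to the product of $JE$ and of spaces of matrices of full rank.
\item $B^\times$ acts freely and properly on $\Omega$.
\item The map $v\mapsto I_v$ from $\Omega$ to a Grassmannian of $A$ is continuous and constant on $B^\times$-orbits, and $I_{av}=I_va^{-1}$ for $a\in A^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $A/J=\prod\Mat_{m_i}(D_i)$ and $E/JE=\bigoplus\Mat_{m_i\times k_i}(D_i)$. By Nakayama's lemma, $v\in\Omega$ if and only if its components in $E/JE$ have ranks $k_i$. The group $(A/J)^\times$ is transitive on such tuples, and $v+JE=(1+J)v$. This proves (1).

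An endomorphism fixing a generator is the identity. Suppose $v_n\to v$ and $v_nb_n\to v'$ in $\Omega$, with $b_n\in B^\times$. Choose $a_i\in A$ so that the $a_iv$ form a basis of $E$. Since $(a_iv_n)b_n\to a_iv'$, the $b_n$ converge to some $b\in B$ with $vb=v'$. This $b$ is surjective, hence invertible. This proves (2).

For (3), note that $I_v$ is the kernel of the surjection $a\mapsto av$.
\end{proof}

\subsection{Fixed points and density}
Let $Y$ be a real matrix with only real eigenvalues. The Jordan normal form shows that every orbit of $\exp(tY)$ in projective space converges to a fixed point as $t\to\infty$. We need two known consequences.

\begin{lem}[Vinberg \cite{vinberg}]\label{lem_fix}
Let $T\subset\GL(V)$ be a connected solvable Lie group whose Lie algebra consists of elements with real eigenvalues. Then $T$ fixes a point in every non-empty compact invariant subset of the projective space of $V$.
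\end{lem}

\begin{proof}
By induction, a connected normal subgroup of codimension one has a non-empty compact set of fixed points in the subset. This set is $T$-invariant, and a complementary one-parameter group fixes a point in it.
\end{proof}

\begin{thm}\label{thm_density}
Let $\Gamma$ be a lattice in a connected Lie group $G$, and let $\rho$ be a finite-dimensional real representation of $G$. If $d\rho(Y)$ has only real eigenvalues, then $\rho(\exp tY)$ lies in the Zariski closure of $\rho(\Gamma)$.
\end{thm}

This is a form of Borel's density theorem. The following argument goes back to Furstenberg; see Dani \cite{dani} and, for solvable groups, Baues and Globke \cite[Section 3]{BG}.

\begin{proof}
By Chevalley's theorem, the Zariski closure is the stabilizer of a line $\ell$ in a rational representation of the general linear group. The invariant measure on $G/\Gamma$ maps to a finite invariant measure on projective space with $\ell$ in its support. By Poincar\'e recurrence, $\exp(tY)$ fixes the support pointwise.
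\end{proof}

\subsection{Lattices and the nilradical}
Let $G$ be a simply connected Lie group without non-trivial connected compact semisimple normal subgroups. Then every lattice in $G$ meets the nilradical in a lattice $\Lambda$ (Mostow \cite[Lemma 3.9]{mostow}; see also Geng \cite{geng}). By Malcev's theory \cite[Chapter II]{raghunathan}, $\log\Lambda$ spans a lattice in the Lie algebra of the nilradical, and its rational span is a Lie algebra over $\QQ$.

Let $B=B_0\oplus N$ be an algebra with radical $N$ and semisimple complement $B_0$. Let $0=Z_0\subset Z_1\subset\cdots$ be the upper central series of the \emph{Lie} algebra $N$. Thus $Z_j=N$ for large $j$.

\begin{lem}\label{lem_lattice}
Suppose that a Lie group with Lie algebra $B/\KK$ has a uniform lattice. Then so does the simply connected group $G$ with this Lie algebra. Let $\Gamma$ be such a lattice in $G$.
\begin{enumerate}
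\item The nilradical $\frm$ of $B/\KK$ is the direct sum of $N$ and a central subalgebra of $B/\KK$.
\item $\Ad(\Gamma)$ preserves a lattice in $\frm/[\frm,\frm]$.
\item For every $b\in B$, the real trace of $\ad(b)$ vanishes on each $Z_j$ and on $N/[N,N]$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first claim, intersect with the identity component and lift.

The solvable radical of $B$ is the sum of $N$ and the center of $B_0$, and the nilradical contains $N$. An element of the center of $B_0$ is $\ad$-semisimple. So it lies in the nilradical only if it is central in $B$. As $\KK$ is a direct summand of the Lie algebra $B$, this proves (1).

The maximal connected compact semisimple normal subgroup of $G$ is a direct factor and centralizes $\frm$. The image of $\Gamma$ in the quotient is again a lattice. By the results just quoted, $\Ad(\Gamma)$ preserves a lattice in $\frm$ for which $[\frm,\frm]$ and the terms of the upper central series are rational. This proves (2). The homomorphism $|\det\Ad|$ of $G$ on each of these ideals is trivial on the cocompact subgroup $\Gamma$, hence trivial. Differentiating gives (3).
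\end{proof}

\section{The idealizer of a compact orbit}\label{sec_ideal}

In this section and the next, the hypotheses of Theorem \ref{thm_module} are in force. Fix a Wedderburn decomposition
\[
A=\prod_iS_i\oplus J,\qquad S_i=\Mat_{m_i}(D_i).
\]
For $v\in\Omega$ put $I=I_v$, and let $P=\{a\in A\mid Ia\subset I\}$ be its idealizer. Then $I$ is an ideal of $P$, and $B=P/I$ acts on $E=A/I$ by right multiplication.

\begin{prop}\label{prop_block}
For a suitable $v\in\Omega$ we have $P=\prod_iP_i\oplus J$, where each $P_i\subset S_i$ is a block algebra.
\end{prop}

\begin{proof}
Let $\frt\subset A$ be the real subalgebra spanned by $J$, the strictly upper triangular matrices, and the real diagonal matrices. It is a solvable Lie algebra, and each of its elements satisfies a polynomial with real roots. The corresponding connected group acts on $A$ by right multiplication.

By Lemma \ref{lem_cyclic}, the annihilators $I_v$ form a compact invariant subset of a real Grassmannian of $A$. Apply Lemma \ref{lem_fix} in the Pl\"ucker embedding. This gives $v$ with $\frt\subset P$.

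Now $P$ contains $J$ and the diagonal matrix units $e_{aa}$. So $P=\prod P_i\oplus J$, and $P_i$ is the direct sum of its entries $e_{aa}P_ie_{bb}$. Suppose $xe_{ab}\in P_i$ with $a>b$ and $x\ne0$. Multiplying by $D_ie_{ba}$ gives $D_ie_{aa}\subset P_i$, and hence $D_ie_{ab}\subset P_i$. Then $D_ie_{cd}\subset P_i$ for all $c\le a$ and $d\ge b$. So $P_i$ is block upper triangular, and its diagonal blocks of size at least two are full. A diagonal block of size one is a $\KK$-subalgebra of $D_i$.
\end{proof}

Fix such a $v$. The radical $N$ of $B$ is the image of $J$ and of the blocks above the diagonal. The identity matrices of the diagonal blocks that are not in $I$ give orthogonal idempotents $f_a\in B$ with sum $1$. We use the same symbols for these matrices in $A$. For $a\neq b$ we have $f_aBf_b\subset N$.

\section{Reduction to two blocks}\label{sec_two}

\subsection{Splitting off the Stiefel factors}

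\begin{prop}\label{prop_stiefel}
Suppose that $I$ has non-zero image in a simple factor $S=\Mat_m(D)$ of $A/J$. Then $S$ is a direct factor of $A$. The corresponding summand of $E$ is $\Mat_{m\times k}(D)$ with $1\le k<m$, and the corresponding factor of $B$ is $\Mat_k(D)$.
\end{prop}

\begin{proof}
Let $e$ be the identity of $S$. The image of $I$ in $S$ is a left ideal that is stable under right multiplication by the block algebra. So it consists of all matrices supported on the last $m-k$ columns, for some $k<m$, and these columns form a union of blocks. For each such column $c$ we have $Ie_{cc}+Je_{cc}=Ae_{cc}$. Hence $e_{cc}\in I$ by Nakayama's lemma.

Since $e\in Se_{mm}S$ and $IJ\subset I$, it follows that
\begin{equation}\label{eq_row}
eJ\subset I.
\end{equation}
If $k=0$, then $eA\subset I$ and $e$ annihilates $E$. This contradicts faithfulness, so $k\ge1$.

Let $f$ be the idempotent of the last block within the first $k$ columns. The blocks to its right lie in $I$, so $fN=0$ by \eqref{eq_row}. The trace of $\ad(f)$ on $N$ is $\dim_\RR fN-\dim_\RR Nf$. By Lemma \ref{lem_lattice} we get $Nf=0$. Thus no block precedes $f$, and $Jf\subset I$. Therefore $Je\subset I$.

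As $e\in P$, the module $E$ is the direct sum of the submodules $Aev$ and $A(1-e)v$. The element $e$ acts as the identity on the first because $Je\subset I$. It annihilates the second by \eqref{eq_row}. By faithfulness, $e$ is central and $eJ=0$. The assertions follow.
\end{proof}

After removing these factors we have $I\subset J$, and $N$ is unchanged.

\subsection{Excluding three blocks}

\begin{prop}\label{prop_three}
If $I\subset J$, then each $P_i$ has at most two diagonal blocks.
\end{prop}

\begin{proof}
Suppose that $f_1,f_2,f_3$ belong to consecutive blocks of one factor $S$. Put $U_1=f_1Sf_2$ and $U_2=f_2Sf_3$. These spaces embed in $N$. We claim that
\begin{gather}
U_az\ne0\quad\text{for all }0\ne z\in f_{a+1}B,\quad a=1,2,\label{eq_inj}\\
f_2N=U_2B.\label{eq_gen}
\end{gather}
Indeed, $f_{a+1}\in SU_a$ and $I$ is a left ideal of $A$, which gives \eqref{eq_inj}. From $f_2\in U_2S$ we get $f_2J=U_2J$. The blocks to the right of $f_2$ lie in $U_2P$. This gives \eqref{eq_gen}.

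Each $Z_j$ is invariant under all $\ad(f_a)$. So it is the direct sum of its intersections with the spaces $f_aNf_b$, $a\ne b$, and with $\bigoplus_af_aNf_a$. By Lemma \ref{lem_lattice},
\begin{equation}\label{eq_balance}
\sum_{b\ne a}\dim(Z_j\cap f_aNf_b)=\sum_{b\ne a}\dim(Z_j\cap f_bNf_a)
\end{equation}
for every $a$. We say that $Z_j$ \emph{meets} $a$ if this number is non-zero. Since $N$ meets $2$, there is a least $j\ge1$ such that $Z_j$ meets $2$ or $3$.

\emph{Step 1: $Z_j$ does not meet $3$.} Otherwise there is $0\ne z\in Z_j\cap f_3Nf_b$ with $b\ne3$. By \eqref{eq_inj} there are $x\in U_1$ and $y\in U_2$ with $xyz\ne0$. If $b\ne2$, then
\[
0\ne yz=[y,z]\in Z_{j-1}\cap f_2Nf_b.
\]
If $b=2$, then
\[
0\ne xyz=[x,[y,z]]\in Z_{j-1}\cap f_1Nf_2.
\]
In both cases $Z_{j-1}$ meets $2$, contrary to the choice of $j$.

\emph{Step 2: $j\ge2$.} By Step 1, $Z_j$ meets $2$. So it contains a non-zero $z'\in f_2N$. Choose $x\in U_1$ with $xz'\ne0$. Since $xz'\in f_1N$ and $z'x\in f_2N$, we have $[x,z']\ne0$. Thus $z'\notin Z_1$.

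\emph{Step 3: $j=1$.} By \eqref{eq_balance} and Step 1 there is $0\ne z\in Z_j\cap f_aNf_2$ with $a\ne2,3$. We show that $z$ is central in $N$.

Let $w\in f_cN$ with $c\ne2$. Then $zw=0$, and
\[
wz=[w,z]\in Z_{j-1}\cap f_cNf_2=0.
\]
For $y\in U_2$ we have $yz=0$, and so
\[
zy=[z,y]\in Z_{j-1}\cap f_aNf_3=0.
\]
By \eqref{eq_gen} this gives $zf_2N=0$. Finally $f_2Nz=U_2(f_3Bf_a)z=0$, by the case $c=3$ above. Hence $z\in Z_1$, and $Z_1$ meets $2$.

Steps 2 and 3 contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_module}]
Propositions \ref{prop_block}, \ref{prop_stiefel} and \ref{prop_three} show that $A$, $B$ and $E$ come from a model. As $I\subset J_0$ in the core, the generators of $A_0/I$ are the classes of units. So $\Omega$ is as stated.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{A}]
Consider first a model. Its group $B^\times$ is a closed subgroup of $\End_A(E)^\times$. By Lemma \ref{lem_cyclic} it acts freely and properly on $\Omega$. Hence $L$ acts freely and properly on $\tilde X$. We have
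\begin{equation}\label{eq_base}
\Omega/B^\times=\prod_i\GL_{m_i}(D_i)/P_i^\times\times\prod_j\mathrm{Gr}_{k_j}(D_j^{m_j}).
\end{equation}
By the Gram--Schmidt process, the factors are of the form given in Corollary \ref{D}. In particular \eqref{eq_base} is compact and connected, and it equals $\tilde X/L$. So $\tilde X/\Gamma$ is a compact projective manifold. The universal cover of the identity component of $A^\times$ acts transitively on $\tilde X$ and commutes with $L$. Thus $\tilde X/\Gamma$ is homogeneous.

Conversely, let $M$ be a compact homogeneous projective manifold with developing map $\mathrm{dev}\colon\tilde M\to(E\setminus0)/\KK_+$. Let $H\subset\GL(E)$ be the preimage of its holonomy group, and let $A\subset\End(E)$ be the centralizer of $H$.

An infinitesimal automorphism of $M$ is given by an element $a\in\End(E)$, unique up to scalars, such that $hah^{-1}-a$ is scalar for all $h\in H$. Taking traces shows that $a\in A$. All these vector fields are complete, since $M$ is compact. So $A/\KK$ is the Lie algebra of the automorphism group. By homogeneity, $Av=E$ for every vector $v$ over the image of $\mathrm{dev}$.

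The simply connected group with Lie algebra $A$ acts on $\tilde M$ with open orbits, hence transitively. The map $\mathrm{dev}$ is an equivariant local diffeomorphism. So it is a covering onto an orbit of the identity component of $A^\times$. By Lemma \ref{lem_cyclic} this orbit is a component $X$ of $\Omega/\KK_+$, where $\Omega$ is the set of generators of $E$. We identify $\tilde M$ with $\tilde X$.

Put $B=\End_A(E)$ and define $L$ as in the introduction. Since $H\subset B^\times$, the deck group $\Gamma$ of $M$ is a discrete subgroup of $L$. The action of $L$ is free and proper, so $L/\Gamma$ embeds as a closed subset of $M$. Thus $\Gamma$ is a uniform lattice in $L$.

The image of $X$ in $\Omega/B^\times$ is a continuous image of $M$, and finitely many of its $A^\times$-translates cover $\Omega/B^\times$. So $\Omega/B^\times$ is compact. Theorem \ref{thm_module} now gives the model.
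\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Given a model and $\chi$, the groups $A^\times$ and $B^\times$ preserve the associated linear form up to scalars. So they act affinely on $X$, and $\tilde X/\Gamma$ is a homogeneous affine manifold.

Conversely, let $M$ be a compact homogeneous affine manifold. Realize affine space as a hyperplane $\lambda=1$ in $E$. Let $A$ be the algebra of all $a\in\End(E)$ that commute with the holonomy and satisfy $\lambda\circ a=\chi(a)\lambda$ for some $\chi(a)\in\KK$. It is spanned by the identity and the affine vector fields of $M$. So $Av=E$ for all $v$ in the developing image, and the preceding proof applies to this algebra $A$.

The homomorphism $\chi$ vanishes on the factors $\Mat_{m_j}(D_j)$, because $m_j\ge2$. It is therefore a homomorphism of $A_0$. Since $\lambda(av)=\chi(a)\lambda(v)$, it defines the given affine structure.
\end{proof}

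\begin{proof}[Proof of Corollaries \ref{D} and \ref{E}]
The bundle in Corollary \ref{D} is $\tilde X/\Gamma\to\tilde X/L$, with base \eqref{eq_base}.

If $\dim L>0$, the fiber $L/\Gamma$ is parallelizable of positive dimension, and $M$ has Euler characteristic zero. Otherwise $B=\KK$. Then $\Omega=E\setminus0$, and $M$ is a circle, a sphere or a projective space. The statement on the universal cover follows from Lemma \ref{lem_cyclic}(1) and the polar decomposition of matrices of full rank.
\end{proof}

\section{The sizes of the two blocks}\label{sec_sizes}

We prove Theorem \ref{C}. We use the compactness criterion of Borel--Harish-Chandra and Mostow--Tamagawa: an arithmetic subgroup of a connected $\QQ$-group is cocompact if and only if the reductive quotient of the group is $\QQ$-anisotropic. For this and for the classification of groups of type $A$, see \cite[Chapters 2 and 4]{PR}.

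\subsection{A divisibility lemma}

\begin{lem}\label{lem_div}
Let $\mathbf H$ be a connected reductive $\QQ$-anisotropic group and $V$ a representation defined over $\QQ$. Let $\mathbf S$ be a simple factor of $\mathbf H_\CC$ covered by $\SL_n$, $n\ge3$. Assume:
\begin{enumerate}
\item no simple factor of $\mathbf H(\RR)$ is locally isomorphic to a group $\SU(p,q)$ with $p+q=n$;
\item every non-trivial irreducible $\SL_n$-constituent of $V_\CC$ is the standard representation or its dual.
\end{enumerate}
Then the number of these constituents is divisible by $n$.
\end{lem}

\begin{proof}
Up to isogeny, the $\QQ$-simple factor containing $\mathbf S$ is the restriction of scalars of an anisotropic form $\mathbf S_0$ of $\SL_n$ over a number field $F\subset\CC$. The action of $\mathbf S$ on $V_\CC$ is defined over $F$. We use Tits' description \cite{tits2} of the $F$-irreducible representations.

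If $\mathbf S_0$ is an inner form, then $\mathbf S_0=\SL_1(\Delta)$ for a division algebra $\Delta$ of degree $n$. An $F$-irreducible representation containing the standard representation, or its dual, consists of $n$ copies of it.

If $\mathbf S_0$ is an outer form, then $\mathbf S_0=\SU(W)$. Here $W$ is an anisotropic Hermitian space of rank $r$ over a division algebra $\Delta$ of degree $d$, with an involution of the second kind for a quadratic extension $F'/F$, and $n=rd$. The relevant $F$-irreducible representation is $W$, which has $2d$ constituents. It suffices to prove $r\le2$.

Suppose $r\ge3$, and consider the projective homogeneous variety of isotropic $\Delta$-lines in $W$. At a place that splits in $F'$, it becomes the variety of flags of submodules of ranks $1$ and $r-1$, so it has a point. By (1), this covers all infinite places. At a finite place that does not split, $\Delta$ becomes a matrix algebra, and $W$ corresponds to a Hermitian form of dimension $rd$. Its Witt index is at least $\lceil(rd-2)/2\rceil\ge d$, so again there is a point.

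Projective homogeneous varieties of semisimple groups over number fields satisfy the Hasse principle (Harder \cite{harder}). So $W$ is isotropic, a contradiction.
\end{proof}

\subsection{Necessity}
Consider a model with a uniform lattice and a factor $P_i\subset S=\Mat_{k_1+k_2}(D)$ with block idempotents $f_1,f_2$. We show that
\begin{equation}\label{eq_div}
k_a\ \text{divides}\ 2k_b\qquad\text{for }\{a,b\}=\{1,2\}.
\end{equation}
Then $2k_1/k_2$ and $2k_2/k_1$ are positive integers with product $4$, as required. In proving \eqref{eq_div} we may assume $k_a\ge3$.

Take $G$, $\Gamma$ and $\frm$ as in Lemma \ref{lem_lattice}. Put $V=\frm/[\frm,\frm]$, with its rational structure. The radical $N$ acts trivially on $V$. So the image $\bar G$ of $G$ in $\GL(V)$ is the identity component of a real reductive algebraic group. It is an almost direct product of a split torus, a compact torus, and groups covered by groups $\SL_k(D')$ with $D'=\RR,\CC,\HH$. Its compact simple factors have rank one.

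Let $\mathbf H$ be the identity component of the Zariski closure of the image of $\Gamma$. It is defined over $\QQ$. By Theorem \ref{thm_density} it contains the split torus and the non-compact simple factors of $\bar G$. So $\mathbf H$ is reductive and satisfies condition (1) of Lemma \ref{lem_div} for every $n\ge3$. The image of $\Gamma$ preserves a lattice in $V$ and is cocompact in $\bar G$. Hence $\mathbf H$ is $\QQ$-anisotropic.

We now decompose $V$ under the group $\SL_{k_a}(D)\subset f_aBf_a$. Put $U=f_1Sf_2$. From $f_1\in US$ and $f_2\in SU$ we obtain
\begin{equation}\label{eq_two}
f_1N=U\oplus f_1N^2,\qquad Nf_2=U\oplus N^2f_2.
\end{equation}
For orthogonal idempotents $e,e'$ of $B$, and $u\in eN$, $w\in Ne'$, we have $uw=[u,w]$. Thus
\begin{equation}\label{eq_comm}
eN^2e'\subset[N,N]\subset N^2.
\end{equation}

Let $V_1,V_0,V_{-1}$ be the eigenspaces of $\ad(f_a)$ in $V$. By \eqref{eq_two} and \eqref{eq_comm}, $V_1\cong U$ if $a=1$, and $V_{-1}\cong U$ if $a=2$. By Lemma \ref{lem_lattice}(3), $\dim V_1=\dim V_{-1}$. Now $V_1$ is a left module and $V_{-1}$ a right module over $\Mat_{k_a}(D)$. So each is a sum of $k_b$ simple modules.

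By \eqref{eq_two} we also have $f_aNf_a\subset N^2$. Apply \eqref{eq_comm} to distinct diagonal matrix units of the block $f_a$. It shows that the real diagonal matrices of $\SL_{k_a}(D)$ act trivially on $V_0$. They generate $\SL_{k_a}(D)$ as a normal subgroup, so the whole group acts trivially on $V_0$.

Let $\SL_n(\CC)$ be a simple factor of the complexification of $\SL_{k_a}(D)$. If $D=\RR$ or $\CC$, then $n=k_a$, and $V\otimes_\RR\CC$ has $2k_b$ non-trivial constituents. If $D=\HH$, then $n=2k_a$, and there are $4k_b$ of them. All are standard or dual to standard. Lemma \ref{lem_div} gives \eqref{eq_div}.

\subsection{Existence}\label{sec_exist}
Let $k_a=r_ak$ with $r_1,r_2\in\{1,2\}$, and let $S=\Mat_{k_1+k_2}(D)$. Let $P_1\subset S$ be the block algebra of shape $(k_1,k_2)$ with full diagonal blocks. Consider the model without Stiefel factors given by
\[
A_0=S[t]/(t^2),\qquad P=P_1\oplus tS,\qquad I=tSf_2.
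\]
Then $E=\Mat_{(k_1+k_2)\times(2k_1+k_2)}(D)$, and $B$ is the algebra of matrices
\begin{equation}\label{eq_B}
\begin{pmatrix}\alpha&x&z\\0&\beta&y\\0&0&\alpha\end{pmatrix},\qquad \alpha\in\Mat_{k_1}(D),\quad\beta\in\Mat_{k_2}(D).
\end{equation}
We construct a uniform lattice in $L$.

If $D=\RR$ or $\HH$, let $F=\QQ$ and let $F'$ be a real quadratic field. If $D=\CC$, let $F=\QQ(i)$ and let $F'$ be any quadratic extension of $F$. Put $d=2k$ if $D=\HH$, and $d=k$ otherwise.

Let $\Delta$ be the central division algebra over $F'$ with the following local invariants. They are $1/d$ and $-1/d$ at the two places above one split prime. If $D=\HH$, they are $1/2$ at both real places. All others are zero. Then $\Delta$ has degree $d$ and trivial corestriction to $F$. So it carries an involution $*$ of the second kind \cite[Chapters 8 and 10]{scharlau}. Moreover,
\[
\Delta\otimes_\QQ\RR=\Mat_k(D)\times\Mat_k(D)^{\mathrm{op}},
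\]
and $*$ exchanges the two factors.

There are anisotropic Hermitian forms of ranks one and two over $\Delta$. For rank one take $\langle1\rangle$. For rank two choose a prime of $F$ that is inert in $F'$. There $\Delta$ is a matrix algebra. By approximation there is $\mu=\mu^*\in\Delta$ whose reduced norm has odd valuation at this prime. So $\mu$ is not of the form $w^*w$, and $\langle1,-\mu\rangle$ is anisotropic.

Let $W_a$ be an anisotropic Hermitian space of rank $r_a$. Let $\mathbf N$ be the unipotent $F$-group with Lie algebra
\[
\mathrm{Hom}_\Delta(W_2,W_1)\oplus\mathfrak u(W_1),\qquad[\varphi,\psi]=\varphi\psi^*-\psi\varphi^*,
\]
where $\mathfrak u(W_1)$ is central. Let $\mathbf G$ be the restriction of scalars to $\QQ$ of
\[
\bigl(\SU(W_1)\times\U(W_2)\bigr)\ltimes\mathbf N .
\]
Its reductive quotient is anisotropic, so its arithmetic subgroups are uniform lattices in $\mathbf G(\RR)$.

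Over $\RR$, send $\varphi$ to the pair $(x,y)$ of the first components of $\varphi$ and $\varphi^*$. Identify $\mathfrak u(W_1)$ with $\Mat_{k_1}(D)$ by the first component. The bracket becomes $xy'-x'y$. This identifies $\mathbf G(\RR)$ with the group of invertible matrices \eqref{eq_B} with $\alpha\in\SL_{k_1}(D)$.

This group maps to $B^\times/\KK_+$ with finite kernel and closed cocompact image. So $B^\times/\KK_+$ contains a uniform lattice, and its preimage in $L$ is a uniform lattice. This completes the proof of Theorem \ref{C}. \qed

\end{document}
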